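\documentclass[nofootinbib,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vd}{\dot{\partial}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Quantum Equivalence Principle as a Noether Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study test bodies with internal quantum levels and operator-valued couplings to a metric-affine geometry. Free fall is a Noether symmetry of their action exactly when it is independent of the internal state. For massive bodies with couplings polynomial in the four-velocity, of any degree, this symmetry makes the couplings simultaneously diagonalizable, on a dense open subset of every space-time. If the conformal structure is generic, the symmetry is equivalent to the full quantum Einstein Equivalence Principle, for arbitrary torsion and non-metricity. The same holds for free fall in Einstein space-times, with exactly three classes of exceptions. This proves Schiff's conjecture for such bodies. Non-polynomial couplings are also treated.
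\end{abstract}

\maketitle

\section{Introduction}

The geometric description of gravity rests on the Einstein Equivalence Principle (EEP). It consists of the Weak Equivalence Principle (WEP), Local Lorentz Invariance (LLI) and Local Position Invariance (LPI) \cite{Will}. The first concerns the trajectories of falling bodies, and the other two concern the physics inside them. The {\it Schiff conjecture} asserts that the WEP implies the whole EEP \cite{Schiff}. It has been proved for electromagnetically bound matter in restricted classes of theories \cite{LL,Coley}, and an axion-like coupling provides an exception \cite{Ni}.

In Metric-Affine Gravity (MAG), the metric $g$ and the connection $\Gamma$ are independent \cite{Hehl}, so the EEP is a property to be derived. Capozziello and Ferrara \cite{CF} proposed to identify it with a Noether symmetry. They considered a structureless particle with Lagrangian $g_{\mu\nu}u^\mu u^\nu$, required its Lie derivative along the motion to vanish, and related violations to non-metricity. Later work describes these violations through a generalized Fermi--Walker transport \cite{Battista}. A related line of research asks when autoparallels come from an action at all \cite{MS,Heisenberg,Csillag}. A generic family of paths does not \cite{KM}, while special connections admit Finsler actions \cite{Csillag}. These variational studies concern scalar Lagrangians, which cannot describe the internal dynamics that LLI and LPI are about.

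For a body with quantized internal energy, Zych and Brukner \cite{ZB} formulated the EEP as the equality of the rest, inertial and gravitational mass {\it operators}. Their off-diagonal elements are new parameters, which are probed with superpositions of internal states \cite{Rosi}. In the weakly relativistic model of Ref.~\cite{ZB}, the acceleration contains the commutator of two of these operators, but none of WEP, LLI and LPI implies the others. An approach through soft graviton theorems is developed in Ref.~\cite{Matsui}.

In this paper, we prove an equivalence between the Noether symmetry and the EEP for bodies with any finite number of internal levels. We assume neither Lorentz invariance, nor weak fields, nor commuting couplings. The symmetry is always equivalent to the WEP for all internal states (Theorem 1). For couplings polynomial in the four-velocity, it excludes non-commuting violations of the EEP on every space-time (Theorem 2). It excludes all violations for generic metrics and any connection, and for all Einstein space-times outside a sharp list (Theorem 3). Theorem 4 deals with arbitrary smooth couplings.

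The paper is organized as follows. Test bodies in MAG are introduced in Sec.~\ref{sec:MAG} and their free fall in Sec.~\ref{sec:fall}. The Noether theorem and its first consequences are given in Sec.~\ref{sec:Noether}. The EEP is derived in Sec.~\ref{sec:EEP}, and Sec.~\ref{sec:conc} contains the conclusions.

\textit{Notation:} Space-time $\cM$ is smooth, connected, four-dimensional and time-oriented, with signature $(-,+,+,+)$, and $\hbar=c=1$. A tilde marks the Levi-Civita connection of $g$. We write $u_\mu=g_{\mu\nu}u^\nu$, $\alpha=\sqrt{-g(u,u)}$ and $\vd_\mu=\partial/\partial u^\mu$. Null vectors are denoted by $\ell$, and $\tr$ is the trace over internal states.

\section{Metric-Affine Theories and Test Bodies}
\label{sec:MAG}

A general connection decomposes as
\begin{equation}
\Gamma^\lambda_{\mu\nu}=\tilde\Gamma^\lambda_{\mu\nu}+K^\lambda{}_{\mu\nu}+L^\lambda{}_{\mu\nu},
\end{equation}
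where the contortion $K$ is built from the torsion and the disformation $L$ from the non-metricity $Q$. Autoparallels depend only on the symmetric part of $\Gamma$, whose covariant derivative we call $\nabla$. As unparametrized curves, they are unchanged by a {\it projective transformation}
\begin{equation}\label{proj}
\Gamma^\lambda_{\mu\nu}\to\Gamma^\lambda_{\mu\nu}+\delta^\lambda_\mu\varphi_\nu+\delta^\lambda_\nu\varphi_\mu .
\end{equation}
We call $\nabla$ a {\it Weyl connection} if $\nabla_\lambda g_{\mu\nu}=2w_\lambda g_{\mu\nu}$ for a one-form $w$.

A test body has a worldline $x(\lambda)$ and an internal state $\psi(\lambda)\in\mathbb{C}^N$. As for particles with non-abelian charge \cite{BBS}, its action is
\begin{equation}\label{action}
I=\int\Big[\tfrac{i}{2}(\psi^\dagger\dot\psi-\dot\psi^\dagger\psi)-\psi^\dagger H(x,\dot x)\psi\Big]d\lambda .
\end{equation}
Here $H(x,u)$ is a Hermitian matrix, smooth on future timelike vectors and positively homogeneous of degree one in $u$. A unitary change of internal basis $\psi\to G(x)\psi$ is a {\it gauge transformation},
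\begin{equation}
H\to GHG^\dagger+i\,u^\mu(\partial_\mu G)G^\dagger .
\end{equation}

The body has {\it finite order} if $H/\alpha$ is a polynomial in the unit four-velocity $u/\alpha$:
\begin{equation}\label{finite}
H=\sum_{j=0}^{k}C_j(x,u)\,\alpha^{1-j}.
\end{equation}
Each $C_j$ is a homogeneous polynomial of degree $j$ in $u$, with smooth Hermitian coefficients. This class contains every coupling obtained by contracting background tensors, such as torsion, non-metricity, curvature and their derivatives, with the four-velocity. An example with arbitrary matrices $M,B_1,B_2$ is
\begin{equation}
M\alpha+B_1Q_{\mu\lambda}{}^{\lambda}u^\mu+B_2\,\alpha^{-2}Q_{\lambda\mu\nu}u^\lambda u^\mu u^\nu .
\end{equation}
For $N=1$, it is also the leading-order form of the spin-independent Lorentz-violating Lagrangians of Ref.~\cite{EK}.

Since $g(u,u)=-\alpha^2$, we may take each $C_j$ to be traceless in its space-time indices. The expansion (\ref{finite}) is then unique, and a non-zero $C_j(x,\cdot)$ cannot vanish on the whole null cone. The largest $j$ that occurs is the {\it order}. Gauge transformations conjugate the $C_j$ with $j\neq1$. We call the body {\it massive} if its unpolarized Lagrangian
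\begin{equation}
F=N^{-1}\tr H
\end{equation}
is not a linear function of $u$ at any point of $\cM$.

The two principles take the following form.
\begin{itemize}
\item {\it Quantum WEP:} every timelike autoparallel, with every initial internal state, gives a solution of the equations of motion of (\ref{action}).
\item {\it Quantum EEP:} the autoparallels are the unparametrized geodesics of a metric $\hat g=m(x)^2g$, and near every point there is a gauge in which
\begin{equation}\label{EEP}
H=M_0\sqrt{-\hat g(u,u)}
\end{equation}
with a constant matrix $M_0$.
\end{itemize}
Under Eq.~(\ref{EEP}), the internal evolution along any worldline is $e^{-iM_0\hat\tau}$, with $\hat\tau$ the proper time of $\hat g$. This is the statement of LLI and LPI. In particular, the three mass operators of Ref.~\cite{ZB} coincide.

\section{Connection and Free Fall}
\label{sec:fall}

We apply $\nabla_\mu$ to tensors that depend on $(x,u)$ by replacing $\partial_\mu$ with $\delta_\mu=\partial_\mu-\Gamma^\lambda_{(\mu\rho)}u^\rho\vd_\lambda$. Then $\nabla_\mu u^\nu=0$, and $\nabla_\mu$ commutes with $\vd_\nu$. On scalars,
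\begin{equation}\label{Ricciid}
[\nabla_\sigma,\nabla_\mu]=-R^\lambda{}_{\rho\sigma\mu}u^\rho\vd_\lambda ,
\end{equation}
and on tensors the usual curvature terms are added. The vector field $S=u^\mu\delta_\mu$ generates the autoparallel flow. The tidal operator is
\begin{equation}
\cT^\lambda{}_\mu=R^\lambda{}_{\rho\mu\sigma}u^\rho u^\sigma .
\end{equation}

Define the momentum and inertia operators
\begin{equation}
P_\mu=\vd_\mu H,\qquad h_{\mu\nu}=\vd_\mu\vd_\nu H .
\end{equation}
Homogeneity gives $u^\mu P_\mu=H$ and $u^\mu h_{\mu\nu}=0$. We also set
\begin{gather}
\cD_\mu=\nabla_\mu+i[P_\mu,\,\cdot\,],\qquad \cD=u^\mu\cD_\mu,\\
f_{\mu\nu}=\nabla_\mu P_\nu-\nabla_\nu P_\mu+i[P_\mu,P_\nu].\label{f}
\end{gather}

The equations of motion are $i\dot\psi=H\psi$ and
\begin{equation}
\psi^\dagger\big(\dot P_\nu-\partial_\nu H+i[H,P_\nu]\big)\psi=0 .
\end{equation}
Along an autoparallel, the matrix in parentheses is
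\begin{equation}\label{E}
E_\nu=SP_\nu-\partial_\nu H+i[H,P_\nu]=u^\mu f_{\mu\nu}.
\end{equation}
It is Hermitian, so the quantum WEP is equivalent to $E_\nu=0$. This condition is projectively invariant, because $P_\nu$ has degree zero in $u$.

The same condition follows without taking expectation values. Let $U$ be the internal propagator along a worldline. For variations of an autoparallel with fixed ends, an integration by parts gives
\begin{equation}
\delta U=i\int U(\lambda_1,\lambda)\,E_\nu\delta x^\nu\,U(\lambda,\lambda_0)\,d\lambda .
\end{equation}
Thus $E_\nu=0$ says that all transition amplitudes are stationary on the autoparallels.

Differentiating Eq.~(\ref{f}) gives $\vd_\lambda f_{\mu\nu}=\cD_\mu h_{\nu\lambda}-\cD_\nu h_{\mu\lambda}$, and hence
\begin{equation}\label{dE}
\vd_\lambda E_\nu=f_{\lambda\nu}+\cD h_{\lambda\nu}.
\end{equation}
The first term is antisymmetric and the second is symmetric. Therefore
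\begin{equation}\label{equiv}
E_\nu=0\iff f_{\mu\nu}=0\ \Longrightarrow\ \cD h_{\mu\nu}=0 .
\end{equation}
For $N=1$, $f_{\mu\nu}=0$ is Rapcs\'ak's equation \cite{Rapcsak}. For $N>1$ it is non-linear. Taking the trace shows that $F$ solves the scalar equation, and then the traceless part of $H$ solves $f_{\mu\nu}=0$ by itself.

\section{The Noether Theorem}
\label{sec:Noether}

\subsection{Free fall as a symmetry}

The action (\ref{action}) is the integral of the Poincar\'e--Cartan form
\begin{equation}
\vartheta=\tfrac{i}{2}(\psi^\dagger d\psi-d\psi^\dagger\psi)-\psi^\dagger\Theta\psi,\qquad\Theta=P_\mu dx^\mu .
\end{equation}
A vector field $X$ is a Noether symmetry if $L_X\vartheta$ is exact \cite{SC}. We say that {\it free fall is a Noether symmetry} if this holds for some lift $X$ of $S$ that acts on the state by $\delta\psi=-i\chi\psi$, with $\chi(x,u)$ Hermitian.

\medskip\noindent{\bf Theorem 1.} {\it For any $\Gamma$ and any $H$, free fall is a Noether symmetry if and only if the quantum WEP holds. The quantum EEP implies both.}\medskip

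To prove it, put $D=d+i[\Theta,\,\cdot\,]$. By homogeneity, $u^\mu dP_\mu=\partial_\mu H\,dx^\mu$, so Cartan's formula gives $L_S\Theta=E_\mu dx^\mu+DH$. The variation of $\psi$ contributes $\psi^\dagger(D\chi)\psi$ to $L_X\vartheta$. Thus
\begin{equation}
L_X\vartheta=\psi^\dagger\Xi\,\psi,\qquad \Xi=D(\chi-H)-E_\mu dx^\mu .
\end{equation}
If $E_\mu=0$, the choice $\chi=H$ gives $L_X\vartheta=0$.

Conversely, let $L_X\vartheta$ be closed. The terms of its differential that contain $d\psi^\dagger$ give $\Xi=0$. The $du$ components of this equation show that $V=\chi-H$ depends only on $x$. The $dx$ components read $E_\mu=\partial_\mu V+i[P_\mu,V]$. The two sides have degrees one and zero in $u$, so both vanish.

Finally, assume Eq.~(\ref{EEP}) and take for $\nabla$ the Levi-Civita connection of $\hat g$. The $P_\mu$ are then parallel and commute, so $f_{\mu\nu}=0$. This completes the proof.

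Theorem 1 replaces the condition $S\,g(u,u)=0$ used in Ref.~\cite{CF}, which expresses conservation of the norm. That condition is not sufficient for the WEP. Schr\"odinger's connection \cite{Schr}, with
\begin{equation}
(\Gamma-\tilde\Gamma)^\lambda_{\mu\nu}u^\mu u^\nu=g(u,u)\,b^\lambda-b(u)\,u^\lambda ,
\end{equation}
conserves the norm, but for $b\neq0$ its autoparallels are not the extremals of $H=\alpha$. It is not necessary either, since a transformation (\ref{proj}) of $\tilde\Gamma$ destroys it without changing any trajectory.

\subsection{Invariance conditions}
\label{sec:inv}

From now on we assume that the symmetry holds. Its first consequence concerns the non-metricity.

\medskip\noindent{\bf Lemma 1.} {\it If the body is massive and of finite order, then $\nabla$ is projectively equivalent to a Weyl connection.}\medskip

Write $F=\sum c_j\alpha^{1-j}$ and $p_\nu=\vd_\nu F$. In any open set, let $k$ be the largest index different from $1$ with $c_k\not\equiv0$, and restrict to the points where $c_k(x,\cdot)\neq0$. Near the null cone,
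\begin{equation}\label{lead}
p_\nu=(k-1)\,c_k\,u_\nu\,\alpha^{-k-1}+O(\alpha^{-k}).
\end{equation}
With $q_\mu=(\nabla_\mu g)(u,u)$ we have $\nabla_\mu\alpha^2=-q_\mu$. The most singular term of $\nabla_{[\mu}p_{\nu]}=0$ is therefore
\begin{equation}
\tfrac12(k^2-1)\,c_k\,q_{[\mu}u_{\nu]}\,\alpha^{-k-3}.
\end{equation}
It follows that $q_{[\mu}\ell_{\nu]}=0$ on the null cone. This holds on a dense set of points $x$, and so everywhere.

Being polynomial, the identity extends to complex null vectors. There $q_\mu=b(\ell)\ell_\mu$, with $b$ holomorphic and homogeneous of degree one. Such a function is a section of $\mathcal O(1)$ on the projective quadric, so it is a linear form. Hence
\begin{equation}
q_\mu=a_\mu\,g(u,u)+b(u)\,u_\mu
\end{equation}
for a one-form $a$. The transformation (\ref{proj}) adds $-2\varphi_\mu g(u,u)-2\varphi(u)u_\mu$ to $q_\mu$, and $\varphi=b/2$ removes the last term. This proves the lemma.

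The conclusion is that of Ehlers, Pirani and Schild \cite{EPS,MSch}. Their compatibility of free fall with light propagation is here a consequence of the action. For bodies of finite order we henceforth choose $\nabla$ to be Weyl, so that
\begin{equation}\label{weyl}
\nabla_\mu\alpha=w_\mu\alpha,\qquad\nabla_\mu u_\nu=2w_\mu u_\nu .
\end{equation}

The second consequence concerns the curvature. In the cyclic sum of $\cD_\lambda f_{\mu\nu}$, the commutator terms cancel. Using Eq.~(\ref{Ricciid}) and the first Bianchi identity, we get
\begin{equation}
\sum_{\mathrm{cyc}(\lambda\mu\nu)}R^\sigma{}_{\rho\lambda\mu}u^\rho h_{\sigma\nu}=0 .
\end{equation}
We contract with $u^\lambda$ and then apply $\cD$. With $\dot\cT=u^\mu\nabla_\mu\cT$ and Eq.~(\ref{equiv}), this gives
\begin{equation}\label{tidal}
h_{\sigma[\mu}\cT^\sigma{}_{\nu]}=0,\qquad h_{\sigma[\mu}\dot\cT^\sigma{}_{\nu]}=0 .
\end{equation}
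Thus each matrix element of $h$ obeys the algebraic conditions of the classical inverse problem \cite{Douglas}.

\section{The Einstein Equivalence Principle as a Noether Symmetry}
\label{sec:EEP}

\subsection{Couplings of order at most one}
\label{sec:one}

Consider first $H=M(x)\Phi(x,u)+A_\mu(x)u^\mu$, where $\Phi$ is a scalar whose Hessian $h^0_{\mu\nu}$ in $u$ has rank three. Put $p_\mu=\vd_\mu\Phi$ and $D_\mu M=\partial_\mu M+i[A_\mu,M]$, and let $\mathcal F_{\mu\nu}$ be the curvature of $d+iA$. Then
\begin{equation}\label{fMA}
f_{\mu\nu}=2(D_{[\mu}M)\,p_{\nu]}+2M\nabla_{[\mu}p_{\nu]}+\mathcal F_{\mu\nu}.
\end{equation}
For a body of order at most one we have $\Phi=\alpha$, and $\nabla_\mu p_\nu=w_\mu p_\nu$ by Eq.~(\ref{weyl}). With $V_\mu=D_\mu M+w_\mu M$, the $u$-derivative of $f_{\mu\nu}=0$ is $V_{[\mu}h^0_{\nu]\lambda}=0$. Since $h^0$ has rank greater than one,
\begin{equation}\label{flat}
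D_\mu M+w_\mu M=0,\qquad\mathcal F_{\mu\nu}=0 .
\end{equation}
Locally we can gauge $A$ away. Then $M$ is a scalar function times a constant matrix, and so $H$ is diagonalizable.

If the body is massive, $m=N^{-1}\tr M$ is nowhere zero, and the trace of Eq.~(\ref{flat}) gives $w=-d\ln|m|$. Hence $\nabla$ is the Levi-Civita connection of $\hat g=m^2g$, and $M/|m|$ is constant in the flat gauge. {\it For a massive body of order at most one, the symmetry therefore implies the quantum EEP.}

\subsection{Diagonalization of higher couplings}
\label{sec:diag}

Let $\nabla$ be Weyl and let $H$ be any solution of finite order on an open set. We show, by induction on $N$, that $H$ is diagonal in some gauge on a smaller open set. The case $N=1$ is trivial. We may subtract $F$ and assume $\tr H=0$. By Sec.~\ref{sec:one}, we may also assume that the order is $k\geq2$.

The idea is that, near the light cone, the internal evolution is much faster than the change of the background. We can therefore use the formal block diagonalization of adiabatic theory \cite{Wasow,Nenciu}. The symmetry will force the resulting blocks to be exact and independent of the velocity.

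Choose a future null vector $(x_0,\ell_0)$ at which $C_k\neq0$. Near it, use coordinates $(\alpha^2,y)$ on the tangent bundle, where $y$ consists of $x$ and three coordinates along the cone. We work with formal series $\sum_{j\geq j_0}\alpha^ja_j(y)$ with smooth coefficients. Smooth functions are replaced by their Taylor series in $\alpha^2$. By Eq.~(\ref{weyl}), $\nabla_\mu$ does not lower the power of $\alpha$. Moreover,
\begin{equation}
H=\alpha^{1-k}\cC(y)+O(\alpha^{2-k}),
\end{equation}
where $\cC$ is the restriction of $C_k$ to the cone. Since $k\geq2$, a series with leading term $\alpha^jY_j$ satisfies
\begin{equation}\label{Dlead}
\cD Y=i\alpha^{j+1-k}[\cC,Y_j]+O(\alpha^{j+2-k}).
\end{equation}

The matrix $\cC(x_0,\ell_0)$ is Hermitian, traceless and non-zero, so it has at least two distinct eigenvalues. Let $\Pi_0(y)$ be the spectral projection of $\cC(y)$ onto the eigenvalues close to the largest one. On a small neighbourhood, $\Pi_0$ is smooth and different from $0$ and $1$. The map $[\cC,\,\cdot\,]$ is invertible on matrices that are off-diagonal with respect to $\Pi_0$.

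{\it First step: a conserved projection.} Conjugating $S+iH$ by an invertible series $G$ replaces $H$ with $G^{-1}HG-iG^{-1}SG$. A first conjugation by a unitary $G_0(y)$ makes $\Pi_0$ constant, and the off-diagonal part of $H$ becomes $O(\alpha^{2-k})$.

Suppose that this part is $O(\alpha^{r+1-k})$ for some $r\geq1$. Conjugation by $1+\alpha^rB(y)$ changes $H$ by
\begin{equation}
\alpha^{r+1-k}[\cC,B]+O(\alpha^{r+2-k}).
\end{equation}
A suitable off-diagonal $B$ removes the leading off-diagonal term. Iterating, we make $H$ block diagonal to all orders. Undoing the conjugations, we obtain a formal series with
\begin{equation}
\Pi=\Pi_0+O(\alpha),\qquad\Pi^2=\Pi,\qquad\cD\Pi=0 .
\end{equation}

{\it Second step: a Jacobi equation.} Put $Z_\mu=\vd_\mu\Pi$ and $Y_\mu=\cD_\mu\Pi$. Applying $\vd_\mu$ to $\cD\Pi=0$ gives
\begin{equation}\label{YZ}
Y_\mu+\cD Z_\mu=0 .
\end{equation}
Applying $\cD_\mu$ instead, and using Eqs.~(\ref{Ricciid}) and (\ref{E}), gives
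\begin{equation}
\cD Y_\mu=u^\sigma[\cD_\sigma,\cD_\mu]\Pi=\cT^\lambda{}_\mu Z_\lambda+i[E_\mu,\Pi].
\end{equation}
The symmetry removes the last term, and so
\begin{equation}\label{Jacobi}
\cD^2Z_\mu+\cT^\lambda{}_\mu Z_\lambda=0 .
\end{equation}

{\it Third step: the projection is exact.} Suppose that $Z\neq0$, and let $\alpha^jZ^{(j)}_\mu$ be its leading term. From $\Pi^2=\Pi$ we get $Z_\mu=\Pi Z_\mu+Z_\mu\Pi$, so $Z^{(j)}_\mu$ is off-diagonal. The tidal term in Eq.~(\ref{Jacobi}) is $O(\alpha^j)$. By Eq.~(\ref{Dlead}), the other term starts with
\begin{equation}
-\alpha^{j+2-2k}\big[\cC,[\cC,Z^{(j)}_\mu]\big].
\end{equation}
Since $k\geq2$, this must vanish. Hence $Z^{(j)}_\mu=0$, which is a contradiction.

Thus $Z_\mu=0$, and $\Pi=\Pi_0(x)$ is an ordinary orthogonal projection that depends only on $x$. Eq.~(\ref{YZ}) now gives
\begin{equation}\label{par}
\partial_\mu\Pi+i[P_\mu,\Pi]=0
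\end{equation}
as a formal series. After multiplication by a power of $\alpha$, the left side has the form $a+\alpha b$, with $a$ and $b$ polynomial in $u$. Their Taylor series on the cone vanish, so Eq.~(\ref{par}) holds for all timelike $u$.

In a gauge where $\Pi$ is constant, Eq.~(\ref{par}) says that $[H,\Pi]=0$. So $H$ splits into two smaller blocks, each a solution of finite order, and the induction closes. The initial open set was arbitrary. Together with Lemma 1, we have proved the following statement.

\medskip\noindent{\bf Theorem 2.} {\it Let $(\cM,g,\Gamma)$ be any metric-affine space-time. If free fall is a Noether symmetry for a massive body of finite order, then every point of a dense open set has a neighbourhood on which, in a suitable gauge,}
\begin{equation}
H=\mathrm{diag}(F_1,\dots,F_N).
\end{equation}
{\it Each $F_a$ is a scalar Lagrangian of finite order that is stationary on the autoparallels.}\medskip

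The diagonalizing basis is the same for all velocities. No assumption has been made on the curvature, on the size of the couplings or on degeneracies of the levels.

\subsection{The leading coupling on the light cone}
\label{sec:cone}

Suppose that $H$ has order at least two somewhere. By Theorem 2, on some open set there is a scalar solution of order $k\geq2$ whose leading coefficient $c=c_k(x,\cdot)$ is non-zero at each point. We now derive the restrictions that this places on the geometry.

Put $V_\mu=\nabla_\mu c-(k-1)w_\mu c$. By Eqs.~(\ref{lead}) and (\ref{weyl}), the coefficient of $\alpha^{-k-1}$ in $f_{\mu\nu}=0$ gives $V_{[\mu}\ell_{\nu]}=0$ on the cone. Therefore
\begin{equation}\label{transport}
X^\mu\nabla_\mu c=(k-1)\,w(X)\,c\qquad\text{for }X\perp\ell .
\end{equation}
This polynomial identity holds also for complex null $\ell$.

Take $Y^\mu=B^{\mu\nu}(x)u_\nu$ with $B$ a bivector; every vector orthogonal to $\ell$ arises in this way. The derivatives along $u$ and $Y$ are tangent to the cone, and $u^\sigma\nabla_\sigma Y$ is again orthogonal to $u$. Differentiating $V(u)=V(Y)=0$ along the cone thus gives $u^\sigma Y^\mu\nabla_{[\sigma}V_{\mu]}=0$. By Eqs.~(\ref{Ricciid}) and (\ref{transport}), this is
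\begin{equation}\label{Tc}
(\cT Y)^\lambda\vd_\lambda c=(k-1)\,dw(\ell,Y)\,c .
\end{equation}

In an orthonormal frame, the complex null directions form $\mathbb P^1\times\mathbb P^1$, parametrized by
\begin{equation}
\ell=\big(1+z\zeta,\ z+\zeta,\ -i(z-\zeta),\ 1-z\zeta\big).
\end{equation}
The real ones have $\zeta=\bar z$. The null vectors $e_z=\partial_z\ell$ and $e_\zeta=\partial_\zeta\ell$ span the screen $\ell^\perp/\ell$, and $g(e_z,e_\zeta)=2$.

The curvature of a Weyl connection is the Weyl tensor $W$ of $g$, plus terms that contain a factor $g_{\mu\nu}$ or $\delta^\mu_\nu$. Hence, for $Y,Y'\perp\ell$,
\begin{equation}\label{screen}
g(\cT Y,Y')=g\big(W(Y,\ell)\ell,Y'\big)+\tfrac12R_{\ell\ell}\,g(Y,Y'),
\end{equation}
where $R_{\ell\ell}=R_{\mu\nu}\ell^\mu\ell^\nu$ is formed with the Ricci tensor of $\nabla$. The bivectors $\ell\wedge e_\zeta$ and $\ell\wedge e_z$ have opposite duality, and depend only on $z$ and on $\zeta$, respectively. In the basis $(e_z,e_\zeta)$, the symmetric form (\ref{screen}) is therefore
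\begin{equation}\label{matrix}
\begin{pmatrix}\bar\Psi(\zeta)&R_{\ell\ell}\\ R_{\ell\ell}&\Psi(z)\end{pmatrix}.
\end{equation}
Here $\Psi$ is the quartic polynomial of the Weyl spinor, whose roots are the principal null directions \cite{PR}, and $\bar\Psi$ has the conjugate coefficients.

Let $\mathcal Z$ be an irreducible component of the curve $c=0$, and write $c=q^pc'$, with $q$ its reduced equation and $c'$ not divisible by $q$. Dividing Eq.~(\ref{Tc}) by $q^{p-1}$ shows that $\cT Y$ annihilates $q$ on $\mathcal Z$. At a general point of $\mathcal Z$, the tidal operator thus maps the screen into the tangent line, spanned by $t=\dot z\,e_z+\dot\zeta\,e_\zeta$. A symmetric form with this property is a multiple of $g(t,\cdot)\otimes g(t,\cdot)$. Comparing with Eq.~(\ref{matrix}), we find
\begin{equation}\label{three}
\Psi(z)=\rho\,\dot z^2,\qquad\bar\Psi(\zeta)=\rho\,\dot\zeta^2,\qquad R_{\ell\ell}=\rho\,\dot z\dot\zeta
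\end{equation}
for some function $\rho$ on $\mathcal Z$. If $W\neq0$, there are two possibilities.
\begin{enumerate}
\item $\mathcal Z$ is a {\it ruling}, $z=z_a$ or $\zeta=\bar z_a$, where $z_a$ is a root of $\Psi$.
\item Both $z$ and $\zeta$ vary along $\mathcal Z$. Then $R_{\ell\ell}\not\equiv0$ on $\mathcal Z$, and $\mathcal Z$ is an algebraic solution of Euler's equation
\begin{equation}\label{Euler}
\frac{dz^2}{\Psi(z)}=\frac{d\zeta^2}{\bar\Psi(\zeta)} .
\end{equation}
\end{enumerate}

Suppose that only rulings occur, for a dense set of points $x$ in an open set where $W\neq0$. Shrink this set so that the roots $z_a(x)$ are smooth and finite, with constant multiplicities. There are finitely many possible factorizations of $c$ into these rulings, and each holds on a closed set. One of them therefore holds on an open set. Since $c$ is real, it has the form
\begin{equation}\label{factor}
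c=c_*(x)\prod_a(z-z_a)^{p_a}(\zeta-\bar z_a)^{p_a},\qquad\sum_ap_a=k .
\end{equation}

Parallel transport by $\nabla$ acts on $z$ by M\"obius maps that do not involve $\zeta$. So $\beta_a(X)=X^\mu\nabla_\mu(z-z_a)|_{z=z_a}$ is a complex one-form on space-time. If $p_a>0$, we divide Eq.~(\ref{transport}) by $(z-z_a)^{p_a-1}$ and set $z=z_a$. This gives $\beta_a(X)=0$ for $X\perp\ell(z_a,\zeta)$ and all but finitely many $\zeta$. Two such hyperplanes span the complex tangent space, so $\beta_a=0$. The conjugate equation holds as well. {\it Each principal null direction with $p_a>0$ is therefore parallel for $\nabla$.}

\subsection{Generic and Einstein space-times}

We call $g$ {\it generic} if, on a dense open set, the following conditions hold.
\begin{itemize}
\item There are four distinct principal null directions, and their cross-ratio is a submersion into $\mathbb C$.
\item None of these direction fields is geodesic and shear-free on an open subset.
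\end{itemize}
The conditions involve only the conformal class of $g$, and not $\Gamma$. They can be checked from $W$ and $\tilde\nabla W$, whose values at a point can be prescribed freely. They are thus ensured outside a set of $3$-jets of positive codimension, and by Thom's transversality theorem they hold for a residual set of metrics.

Let $g$ be generic, and suppose that Eq.~(\ref{Euler}) holds on a component $\mathcal Z$ at a point $x$. Let $\Lambda$ be the period lattice of $dz/\sqrt{\Psi}$ on the elliptic curve $y^2=\Psi(z)$. The curve $y^2=\bar\Psi(\zeta)$ has the conjugate lattice $\bar\Lambda$.

Pass to a compact Riemann surface covering $\mathcal Z$ on which $\sqrt\Psi$ is single-valued. By Eq.~(\ref{Euler}), it has non-constant holomorphic maps to both elliptic curves, and they pull the two differentials back to the same one-form. The periods of this form have finite index in both $\Lambda$ and $\bar\Lambda$. Hence $\mathbb Q\Lambda=\mathbb Q\bar\Lambda$, and the modulus $\tau$ of $\Lambda$ satisfies
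\begin{equation}
\bar\tau\,(r_1\tau+r_2)=r_3\tau+r_4
\end{equation}
with rational $r_i$ and $(r_1,r_2)\neq(0,0)$. So $\tau$ lies in a countable union of circles and lines.

On the other hand, $\tau$ is locally a biholomorphic function of the cross-ratio, so $x\mapsto\tau$ is an open map. It avoids that union on a dense set of points, where only rulings can occur. By Sec.~\ref{sec:cone}, a principal null direction $n$ is parallel for $\nabla$ on an open set. The Levi-Civita derivative then has the form
\begin{equation}
\tilde\nabla_Xn=\beta(X)\,n+w(n)\,X-g(X,n)\,w^\sharp
\end{equation}
for some one-form $\beta$. Thus $n$ is geodesic and shear-free, which contradicts genericity. The order of $H$ is therefore at most one everywhere.

Next, let the autoparallels be the geodesics of an Einstein metric conformal to $g$. The class (\ref{finite}) is conformally invariant, so we may take this metric to be $g$, with $w=0$. Now $R_{\ell\ell}=0$, which excludes the second possibility of Sec.~\ref{sec:cone}. If $W=0$ on an open set, the curvature there is constant. Otherwise, Eq.~(\ref{factor}) holds on an open set, and there are two cases.

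If two exponents $p_a$ are positive, there are two parallel null directions. They span a parallel Lorentzian plane, so the metric is locally a product of two surfaces by the de Rham--Wu theorem \cite{Wu}.

If only one exponent is positive, then $c=\pm g(n,\ell)^k$ with $n$ null and $\nabla n=\beta\otimes n$. Eq.~(\ref{transport}) gives $\beta(X)=0$ whenever $X\perp\ell$ and $g(n,\ell)\neq0$. Hence $\beta=0$ and $n$ is a parallel null vector, so the metric is a pp-wave.

All three exceptions occur. Take $N=1$ and
\begin{equation}\label{exc}
H=\alpha+\epsilon\,\sigma(u,u)/\alpha .
\end{equation}
On a product, let $\sigma$ be the metric of one factor, and on a pp-wave let $\sigma_{\mu\nu}=n_\mu n_\nu$. In both cases $\nabla_\mu P_\nu=0$. For constant curvature $\kappa$, take a local solution of $\nabla_\mu\nabla_\nu\phi=-\kappa\phi\,g_{\mu\nu}$ with $d\phi\neq0$, and put $\sigma=d\phi\otimes d\phi-\kappa\phi^2g$. Writing $\phi_\mu=\partial_\mu\phi$, we find
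\begin{equation}
\nabla_\mu P_\nu=-\frac{2\epsilon\kappa\phi}{\alpha}\Big[2u_{(\mu}\phi_{\nu)}+u^\lambda\phi_\lambda\Big(g_{\mu\nu}+\frac{u_\mu u_\nu}{\alpha^2}\Big)\Big],
\end{equation}
which is symmetric. In each case $f_{\mu\nu}=0$. For $\epsilon\neq0$ the order is two, so the EEP fails.

Combining these results with Theorem 1 and Sec.~\ref{sec:one}, we reach the main statement.

\medskip\noindent{\bf Theorem 3.} {\it Consider a massive body of finite order with any number of internal levels. Assume one of the following:}
\begin{itemize}
\item[(A)] {\it $g$ is generic and $\Gamma$ is arbitrary;}
\item[(B)] {\it the autoparallels are the geodesics of an Einstein metric conformal to $g$, and no open subset has constant curvature, is a product of two surfaces, or has a non-zero parallel null vector field.}
\end{itemize}
{\it Then the Noether symmetry of free fall, the quantum WEP and the quantum EEP are equivalent. In each of the three classes excluded in (B), the equivalence fails locally for a body of order two.}\medskip

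Case (B) includes every open region of the Schwarzschild and Kerr space-times of non-zero mass. Its exceptions mirror the geodesic rigidity of Einstein metrics \cite{HL,KiM}, where one compares two metrics with the same geodesics.

When the three conditions of Theorem 3 hold, the transformation law of the Levi-Civita connection under $g\to m^2g$ gives
\begin{equation}\label{KL}
K^\lambda{}_{(\mu\nu)}+L^\lambda{}_{\mu\nu}=2\delta^\lambda_{(\mu}\varphi_{\nu)}-g_{\mu\nu}\,\partial^\lambda\ln|m|
\end{equation}
for some one-form $\varphi$. This is the torsion and non-metricity that the symmetry allows.

\subsection{Couplings of infinite order}

The polynomial hypothesis of Theorem 2 cannot simply be dropped. In Minkowski space, put $t=x^0$ and $v=u^1/u^0$, and let $\pi(v)$ be any smooth Hermitian matrix on $(-1,1)$. Define a unitary matrix $U(t,v)$ by
\begin{equation}
\partial_vU=-it\,U\pi(v),\qquad U(t,0)=1,
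\end{equation}
and set
\begin{equation}\label{counter}
H=m\alpha+u^0\,\mathcal H(t,v),\qquad\mathcal H=i(\partial_tU)U^{-1},
\end{equation}
with $m$ a constant. The identity $\partial_v(\partial_tU\,U^{-1})=U\,\partial_t(U^{-1}\partial_vU)\,U^{-1}$ gives $\partial_v\mathcal H=U\pi U^{-1}$. The only component of $f_{\mu\nu}$ that is not trivially zero is then
\begin{equation}
f_{01}=\partial_t\partial_v\mathcal H+i[\mathcal H,\partial_v\mathcal H]=0 .
\end{equation}
So the quantum WEP holds exactly.

At $t=0$, however, $h_{11}$ equals $\pi'(v)/u^0$ plus a multiple of the identity. Choose $\pi$ so that $\pi'(v_1)$ and $\pi'(v_2)$ do not commute for some $v_1,v_2$. A gauge transformation conjugates $h$ by a matrix independent of $u$, so no gauge diagonalizes $H$ near $t=0$.

Sufficiently asymmetric tides remove this freedom. We call $\nabla$ {\it tidally irreducible} if, for a dense set of $(x,u)$, the real symmetric forms that annihilate $u$ and satisfy Eq.~(\ref{tidal}) span at most a line. For a Levi-Civita connection, this means that $\cT$ and $\dot\cT$ have no common eigenvector in the rest space of $u$.

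Assume this, and let the Hessian $h^0$ of $F$ have rank three. It satisfies Eq.~(\ref{tidal}), so $h_{\mu\nu}=M(x,u)\,h^0_{\mu\nu}$, first on a dense set and then everywhere. The total symmetry of $\vd_\lambda h_{\mu\nu}$ and $\vd_\lambda h^0_{\mu\nu}$ gives $(\vd_{[\lambda}M)\,h^0_{\mu]\nu}=0$. Hence $M=M(x)$ and $H=MF+A_\mu u^\mu$.

We now use Eq.~(\ref{fMA}) with $\Phi=F$, for which $\nabla_{[\mu}p_{\nu]}=0$. As in Sec.~\ref{sec:one}, we obtain $D_\mu M=0$ and $\mathcal F_{\mu\nu}=0$. If $F=m(x)\alpha$, Lemma 1 and Sec.~\ref{sec:one} also apply to $F$ itself. This proves an operator version of the generic uniqueness of scalar Lagrangians \cite{Henneaux}.

\medskip\noindent{\bf Theorem 4.} {\it Let $\nabla$ be tidally irreducible, and let $H$ be any smooth coupling such that the Hessian of $F$ has rank three. If free fall is a Noether symmetry, then locally $H=M_0F$ in a suitable gauge, with $M_0$ constant. If $F=m(x)\alpha$, the quantum EEP holds.}

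\section{Discussion and Conclusions}
\label{sec:conc}

We have given a precise form to the proposal of Ref.~\cite{CF}, and extended it from one structureless quadratic Lagrangian to bodies with internal quantum dynamics. The relevant symmetry is the invariance of the Poincar\'e--Cartan form under free fall. It always expresses the quantum WEP. Under the hypotheses of Theorem 3, it also yields the metric character of free fall, LLI and LPI.

The result clarifies the role of the coincident gauge. Suppose that a body obeys the EEP while following the autoparallels of a flat, torsion-free connection. Then $\hat g$ has straight geodesics, and it has constant curvature by Beltrami's theorem. For a generic metric, Theorem 3 thus shows that no massive body of finite order follows these autoparallels. Setting $\Gamma=0$ by a choice of coordinates does not restore the EEP for autoparallel motion. In symmetric teleparallel gravity, a body obeying the EEP has to follow metric geodesics instead.

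There is no conflict with the independence of WEP, LLI and LPI in Ref.~\cite{ZB}. That model keeps the lowest relativistic order and has a preferred time direction. A constant preferred direction gives an exact solution of the type (\ref{exc}) in flat space-time. Theorem 3 shows that such solutions are obstructed by generic or Schwarzschild curvature, once the WEP is required for all velocities. Theorem 2 shows that, even where they survive, their couplings commute.

The theorems concern test bodies in the worldline description, and they assume the WEP exactly. They do not address self-gravitating bodies, and hence the Strong Equivalence Principle. Two problems remain open. The first is to list the scalar violations allowed by Theorem 2 on space-times that are neither generic nor Einstein. The second is a quantitative form of Theorem 3, which would convert free-fall tests with superposed internal states into bounds on violations of LLI and LPI.

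\begin{thebibliography}{99}
\bibitem{Will} C.~M. Will, Living Rev. Relativ. {\bf 17}, 4 (2014).
\bibitem{Schiff} L.~I. Schiff, Am. J. Phys. {\bf 28}, 340 (1960).
\bibitem{LL} A.~P. Lightman and D.~L. Lee, Phys. Rev. D {\bf 8}, 364 (1973).
\bibitem{Coley} A.~A. Coley, Phys. Rev. Lett. {\bf 49}, 853 (1982).
\bibitem{Ni} W.-T. Ni, Phys. Rev. Lett. {\bf 38}, 301 (1977).
\bibitem{Hehl} F.~W. Hehl, J.~D. McCrea, E.~W. Mielke and Y. Ne'eman, Phys. Rep. {\bf 258}, 1 (1995).
\bibitem{CF} S. Capozziello and C. Ferrara, {\it The Equivalence Principle as a Noether Symmetry}, arXiv preprint (January 2024).
\bibitem{Battista} E. Battista, R. Campagnola, S. Capozziello and G. Fiorillo, arXiv:2606.02329.
\bibitem{MS} C. Maulbetsch and S.~V. Shabanov, arXiv:gr-qc/9808020.
\bibitem{Heisenberg} L. Heisenberg, arXiv:2603.11581.
\bibitem{Csillag} L. Csillag, N. Voicu, S. Elgendi and C. Pfeifer, arXiv:2603.18416.
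\bibitem{KM} B.~S. Kruglikov and V.~S. Matveev, arXiv:2203.15029.
\bibitem{ZB} M. Zych and \v{C}. Brukner, Nat. Phys. {\bf 14}, 1027 (2018), arXiv:1502.00971.
\bibitem{Rosi} G. Rosi {\it et al.}, Nat. Commun. {\bf 8}, 15529 (2017).
\bibitem{Matsui} H. Matsui, arXiv:2611.40160.
\bibitem{BBS} A.~P. Balachandran, S. Borchardt and A. Stern, Phys. Rev. D {\bf 17}, 3247 (1978).
\bibitem{EK} B.~R. Edwards and V.~A. Kosteleck\'y, Phys. Lett. B {\bf 786}, 319 (2018).
\bibitem{Rapcsak} A. Rapcs\'ak, Publ. Math. Debrecen {\bf 8}, 285 (1961).
\bibitem{SC} W. Sarlet and F. Cantrijn, SIAM Rev. {\bf 23}, 467 (1981).
\bibitem{Schr} E. Schr\"odinger, {\it Space-Time Structure} (Cambridge University Press, 1950).
\bibitem{EPS} J. Ehlers, F.~A.~E. Pirani and A. Schild, in {\it General Relativity}, edited by L. O'Raifeartaigh (Clarendon Press, 1972).
\bibitem{MSch} V.~S. Matveev and E. Scholz, Gen. Relativ. Gravit. {\bf 52}, 66 (2020).
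\bibitem{Douglas} J. Douglas, Trans. Am. Math. Soc. {\bf 50}, 71 (1941).
\bibitem{Wasow} W. Wasow, {\it Asymptotic Expansions for Ordinary Differential Equations} (Interscience, 1965).
\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).
\bibitem{PR} R. Penrose and W. Rindler, {\it Spinors and Space-Time}, Vol.~2 (Cambridge University Press, 1986).
\bibitem{Wu} H. Wu, Illinois J. Math. {\bf 8}, 291 (1964).
\bibitem{HL} G.~S. Hall and D.~P. Lonie, Class. Quantum Grav. {\bf 24}, 3617 (2007).
\bibitem{KiM} V. Kiosak and V.~S. Matveev, Commun. Math. Phys. {\bf 289}, 383 (2009).
\bibitem{Henneaux} M. Henneaux, Ann. Phys. (N.Y.) {\bf 140}, 45 (1982).
\end{thebibliography}

\end{document}
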